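\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kesten's growth bound in a nutrient taxis system]{Kesten's growth bound in a two-dimensional doubly degenerate nutrient taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The doubly degenerate nutrient taxis system
\begin{equation}\tag{$\star$}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
v_t=\Delta v-uv
\end{cases}
\end{equation}
was designed to reproduce the fractal colonies that bacteria form on nutrient-poor agar. We consider it in $\R^2$ with $\chi\ge0$ and $\ell>0$, for a compactly supported initial colony of arbitrary shape and a small uniform nutrient level $\lambda$. We prove that it obeys Kesten's bound for diffusion-limited aggregation: to advance by a distance $R$, the colony must produce mass at least $cR^{3/2}$, where $c$ is independent of $\lambda$. A local version holds around every newly colonized point on scales up to $\lambda^{-2}$. The distance covered by time $t$ is at most $C(1+(\lambda t)^{2/3}+\lambda^2t)$. The local mean density of the colony stays between two positive constants, and large acute gaps between branches are never filled.
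\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

On agar that contains little nutrient, a drop of \emph{Bacillus subtilis} grows into a sparse, tree-like colony. Fujikawa and Matsushita \cite{FM,MF} measured a fractal dimension of about $1.73$ for these colonies, and observed that the outer branches screen the inner ones from further growth. They explained both findings by diffusion-limited aggregation (DLA), the random growth process of Witten and Sander \cite{WS}. The basic theorem on planar DLA is due to Kesten \cite{K}: a cluster of $M$ particles has radius $O(M^{2/3})$, so that its dimension is at least $3/2$. See \cite{LS} for a recent proof and extensions.

Kawasaki et al.\ \cite{Ka} proposed a deterministic model for the bacterial density $u$ and the nutrient concentration $v$, in which the motility is proportional to $uv$. With the chemotactic flux added by Leyva, M\'alaga and Plaza \cite{LMP}, it reads
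\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^2v\nabla v)+\ell uv,\\
v_t=\Delta v-uv.
\end{cases}
\end{equation}
The simulations in \cite{Ka,LMP} start from a small inoculum in a uniform medium, and at low nutrient levels they produce branched colonies.

Most of the analysis of \eqref{sys} concerns the no-flux problem in a bounded domain. Winkler constructed global solutions in one dimension \cite{W1}, for $\chi=0$ \cite{W2}, and for small planar data \cite{W3}, and he proved boundedness in the plane for subquadratic taxis \cite{W4}. Zhang and Li \cite{ZL} obtained bounded solutions of \eqref{sys} for large data in convex planar domains. Stabilization in such domains was studied by Wu \cite{Wu}, and uniqueness and continuous dependence by Winkler \cite{W5}. For weaker taxis in higher dimensions see \cite{DHW,Le,TY}. In these works the total amount of nutrient is finite and the constants depend on the domain. The nonconstant limits found there arise when nutrient is so scarce that $u$ stays close to its initial value.

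On the whole line, Malaguti and Sovrano \cite{MS} constructed travelling fronts for $\chi=0$. Brezin, Shaffer and Korolev \cite{BSK} described a transition from travelling fronts to square-root growth for a model of this type, assuming that no instabilities occur. We know of no rigorous result on the geometry of a planar colony that grows by an unbounded factor without symmetry. This is the situation for which \eqref{sys} was proposed. The aim of this paper is to prove that in this situation the model satisfies the same quantitative law as DLA.

\textbf{Main results.} We consider \eqref{sys} in $\R^2\times(0,\infty)$ with
\begin{equation}\label{ic}
u(\cdot,0)=u_0,\qquad v(\cdot,0)\equiv\lambda>0 .
\end{equation}
Here $u_0\not\equiv0$ is nonnegative and compactly supported, and for some $A\ge1$,
\begin{equation}\label{data}
\|u_0\|_{W^{1,\infty}(\R^2)}\le A,\qquad \int_{B_A(x)}u_0\ge\frac1A\quad\text{for all }x\in\supp u_0 .
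\end{equation}
Every Lipschitz function of this kind satisfies \eqref{data} for some $A$, and $A$ does not limit the size of the support. The colony at time $t$ is the set
\[
K(t):=\overline{\{x\in\R^2:\ u(x,s)>0\text{ for some }s\in[0,t]\}}.
\]
We measure its advance and the mass it has produced by
\[
d(x):=\dist(x,K(0)),\qquad R(t):=\sup_{x\in K(t)}d(x),\qquad M(t):=\int_{\R^2}\big(u(\cdot,t)-u_0\big).
\]

\begin{thm}\label{th1}
Let $\chi\ge0$, $\ell>0$ and $A\ge1$. There are $\lambda_0,c,C>0$, depending only on $\chi$, $\ell$ and $A$, with the following property. If $0<\lambda\le\lambda_0$ and \eqref{data} holds, then \eqref{sys}, \eqref{ic} has a global weak solution in the sense of Definition \ref{def}, and every such solution satisfies the following for all $t\ge0$.
\begin{enumerate}
\item[(i)] \emph{Density.} The set $K(t)$ is compact, $u\le C$, $|\nabla v|\le Cv$, and
\[
\int_{B_C(x)}u(\cdot,t)\ge c\qquad\text{for all }x\in K(t).
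\]
As $t\to\infty$, $u(\cdot,t)$ converges locally uniformly.
\item[(ii)] \emph{Kesten's bound.} If $R(t)\ge C$, then
\begin{equation}\label{kesten}
M(t)\ge cR(t)^{3/2}.
\end{equation}
Moreover, for all $x\in K(t)$ and $C\le r\le\min\{d(x),\lambda^{-2}\}$,
\begin{equation}\label{local}
cr^{3/2}\le\int_{B_r(x)}u(\cdot,t)\le Cr^2 .
\end{equation}
\item[(iii)] \emph{Speed.} We have
\begin{equation}\label{speed}
R(t)\le C\big(1+(\lambda t)^{2/3}+\lambda^2t\big)\qquad\text{and}\qquad \lambda t\le C\big(1+M(t)\ln(e+t)\big).
\end{equation}
\end{enumerate}
\end{thm}

Since $u$ is bounded, \eqref{local} also gives $|K(t)\cap B_r(x)|\ge cr^{3/2}$. In this sense the colony has dimension between $3/2$ and $2$ at every point. Finite speed of propagation and the density bound alone would give only $M\ge cR$ and $R\le C(1+\lambda t)$. By \eqref{speed}, the colony grows without bound, and its asymptotic speed is at most of order $\lambda^2$, although its motility and its growth rate in the fresh medium are both proportional to $\lambda$.

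The second result describes screening. Although the supply of nutrient is infinite, the inner part of an acute gap remains almost empty for all time.

\begin{thm}\label{th2}
In the setting of Theorem \ref{th1}, let $s\ge0$, and let $\Sigma$ be an open circular sector with vertex $x_0$, radius $D$ and opening angle $\omega\in(0,\frac\pi2)$. Assume that $\Sigma\cap K(s)=\emptyset$, and that every point of the two straight sides of $\Sigma$ lies within distance $A$ of $K(s)$. Then for all $t\ge s$ and $1\le r\le D/2$,
\[
\frac{|K(t)\cap\Sigma\cap B_r(x_0)|}{r^2}\le C_\omega\Big(\frac1r+\sqrt\lambda+\Big(\frac rD\Big)^{\frac{\pi}{2\omega}-1}\Big),
\]
where $C_\omega$ depends only on $\chi$, $\ell$, $A$ and $\omega$.
\end{thm}

The exponent $3/2$ and the speed $\lambda^2$ are those of Ivantsov's parabolic needle crystal \cite{I} with a tip of unit radius. We do not prove that solutions of \eqref{sys} attain them, nor that the dimension is strictly less than $2$. Our results are confined to small $\lambda$, which is the regime of the experiments.

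The plan of the proof of \eqref{kesten} is Kesten's: Beurling's estimate limits the supply of nutrient to a tip. In \eqref{sys}, however, the colony is not a perfect absorber, it moves while the nutrient diffuses, and its density is itself an unknown. We first control the density by measuring time through the amount of nutrient that a point has received. This is a local form of the time change in \cite{W1,Wu}. We then prove a Beurling estimate with the exact exponent for soft, moving obstacles. It combines Carleman's method of circles (see \cite{GM}) with a Gaussian monotonicity formula in the manner of Caffarelli \cite{C}. The critical angle $\pi/2$ in Theorem \ref{th2} is familiar from Hele-Shaw flow \cite{KLV}.

Section \ref{s2} contains the solution concept and an auxiliary existence result. In Section \ref{s3} we derive the two-sided density bounds. Section \ref{s4} is devoted to the screening estimates and to the proofs of Theorems \ref{th1} and \ref{th2}.

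\section{Preliminaries. Weak solutions and regularized problems}\label{s2}

Spatial integrals without a domain are taken over $\R^2$. We write $\Gamma_\tau(y)=(4\pi\tau)^{-1}e^{-|y|^2/4\tau}$ and $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t)$.

\begin{defn}\label{def}
A global weak solution of \eqref{sys}, \eqref{ic} is a pair of nonnegative functions $u,v\in C^0(\R^2\times[0,\infty))$, bounded on $\R^2\times[0,T]$ for every $T>0$, with the following properties. We have $u^{3/2}\in L^2_{loc}([0,\infty);H^1_{loc}(\R^2))$ and $v\in C^{2,1}(\R^2\times(0,\infty))$. The conditions \eqref{ic} and the second equation in \eqref{sys} hold pointwise, and
\[
-\int_0^\infty\!\!\int u\varphi_t-\int u_0\varphi(\cdot,0)=\int_0^\infty\!\!\int\Big(-\frac v2\nabla u^2+\chi u^2v\nabla v\Big)\cdot\nabla\varphi+\ell\int_0^\infty\!\!\int uv\varphi
\]
for all $\varphi\in C_0^\infty(\R^2\times[0,\infty))$.
\end{defn}

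By comparison and Duhamel's formula, $0<v\le\lambda$, and $1/v$ and $\nabla v$ are bounded on each strip $\R^2\times[0,T]$.

For $a\in(0,1]$, the pair $(a^2u,a^{-2}v)(ax,a^2t)$ solves \eqref{sys}, \eqref{ic} with $(\chi,\ell,\lambda)$ replaced by $(a^2\chi,a^4\ell,a^{-2}\lambda)$. Both theorems are preserved by this scaling up to a change of constants. (For the range of $r$ in \eqref{local}, use that the integral increases with $r$.) Choosing $a$ small and enlarging $A$, we may therefore assume that
\begin{equation}\label{norm}
\chi\le1,\qquad \ell\le\ell_0,\qquad u_0\le\tfrac18,\qquad |\nabla u_0|\le\tfrac18 ,
\end{equation}
where $\ell_0\le1$ is an absolute constant fixed in Lemma \ref{upper}. From now on, $c$ and $C$ denote positive constants that depend at most on $\ell$ and $A$. We always assume $\lambda\le\lambda_0\le1$, and $\lambda_0=\lambda_0(\ell,A)$ will be decreased finitely many times.

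We use the interior and initial H\"older estimates of Porzio and Vespri \cite{PV} in the following form.

\begin{lem}\label{holder}
For each $\Lambda\ge1$ there are $\gamma\in(0,1)$ and $C_\Lambda>0$ with this property. Let $w$ be continuous with $0\le w\le\Lambda$, $\nabla w^{3/2}\in L^2$ and $|\nabla w(\cdot,0)|\le\Lambda$. Suppose that
\[
w_s=\nabla\cdot(aw\nabla w+wb)+f\quad\text{weakly in }B_2\times(0,S),
\]
where $\Lambda^{-1}\le a\le\Lambda$ and $|b|,|f|\le\Lambda$. Then
\[
|w(y,s)-w(y',s')|\le C_\Lambda(|y-y'|+|s-s'|)^\gamma\quad\text{in }B_1\times[0,S].
\]
\end{lem}

In particular, the first component of a weak solution is uniformly continuous on each strip.

To construct a solution, fix a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$, and consider
\begin{equation}\label{trunc}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(\theta(u)u^2v\nabla v)+\ell\theta(u)uv,\qquad v_t=\Delta v-uv .
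\end{equation}
Weak solutions of \eqref{trunc} are defined as above. They solve \eqref{sys} as long as $u\le1$.

\begin{lem}\label{exist}
The problem \eqref{trunc}, \eqref{ic} has a global weak solution, and $u$ is uniformly continuous on each strip.
\end{lem}

\begin{proof}
Choose smooth $j\mathbb Z^2$-periodic functions $u_{0j}$ with $1/j\le u_{0j}\le1$ and $|\nabla u_{0j}|\le1$ that converge locally uniformly to $u_0$. On the torus, the triangular system \eqref{trunc} has a local positive classical solution $(u_j,v_j)$ with data $(u_{0j},\lambda)$ \cite{Am}. The maximum principle gives $u_j\le2$ and $\lambda e^{-2t}\le v_j\le\lambda$.

On bounded time intervals, $\nabla v_j$ is therefore bounded. Lemma \ref{holder} bounds $u_j$ in a H\"older norm, and Schauder theory \cite{LSU} then bounds $v_j$ in a space $C^{2+\alpha,1+\alpha/2}$, uniformly in $j$. Consequently $u_j\ge j^{-1}e^{-C_Tt}$ for $t\le T$, by comparison. The first equation thus remains uniformly parabolic with H\"older coefficients, and the solution is global.

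Testing with $u_j\zeta^2$, where $\zeta\in C_0^\infty(\R^2)$, bounds $\nabla u_j^{3/2}$ in $L^2_{loc}$. The Arzel\`a--Ascoli theorem and weak compactness now yield a subsequence converging to a weak solution.
\end{proof}

The next lemma concerns only the second equation. It fixes a constant $L$ that is used throughout.

\begin{lem}\label{grad}
There are absolute constants $L\ge L_0\ge1$ such that the following holds whenever $u\le1$ in $\R^2\times[0,T]$.
\begin{enumerate}
\item[(a)] If $1\le t\le T-1$ and $v(\cdot,t+\sigma)\le2v(\cdot,t)$ for all $\sigma\in[0,1]$, then $|\nabla v(\cdot,t)|\le L_0v(\cdot,t)$.
\item[(b)] If $|\nabla v(\cdot,t_0)|\le L_0v(\cdot,t_0)$, then $|\nabla v|\le Lv$ for $t_0\le t\le\min\{t_0+2,T\}$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants here are absolute. By comparison,
\begin{equation}\label{comp}
e^{-\sigma}e^{\sigma\Delta}v(t)\le v(t+\sigma)\le e^{\sigma\Delta}v(t).
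\end{equation}
(a) Since $|\nabla\Gamma_\sigma|\le C\sigma^{-1/2}\Gamma_{2\sigma}$, Duhamel's formula gives
\[
|\nabla v(t)|\le Ce^{2\Delta}v(t-1)+C\int_0^1\sigma^{-1/2}e^{2\sigma\Delta}v(t-\sigma)\,d\sigma .
\]
By \eqref{comp} and the hypothesis, $e^{2\sigma\Delta}v(t-\sigma)\le e^2v(t+\sigma)\le2e^2v(t)$.

(b) The function $\ln v(\cdot,t_0)$ is $L_0$-Lipschitz. Hence \eqref{comp} shows that $v(x,t)/v(x,t_0)$ lies between two positive constants. In particular, $v(y,t)\le Ce^{L_0|x-y|}v(x,t_0)$. Duhamel's formula starting from $t_0$ then gives $|\nabla v(x,t)|\le Cv(x,t_0)\le Cv(x,t)$.
\end{proof}

\section{Degeneracy control via local clocks. Two-sided bounds for $u$}\label{s3}

Let $(u,v)$ be a global weak solution of \eqref{sys} or of \eqref{trunc}. In Lemmas \ref{basic}--\ref{shift} we assume that
\begin{equation}\label{H}
u\le1\quad\text{and}\quad|\nabla v|\le Lv\qquad\text{in }\R^2\times[0,T],
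\end{equation}
and all times belong to $[0,T]$. No constant will depend on $T$, and Lemma \ref{close} will remove the assumption. We introduce the smoothed mass
\[
m(x,t):=\int\phi_x\,u(\cdot,t),\qquad \phi_x(y):=e^{-\eta\sqrt{1+|y-x|^2}},\qquad\eta:=\frac{\ell}{16L}.
\]

\begin{lem}\label{basic}
There are absolute constants $C>0$ and $\gamma\in(0,1)$ such that
\begin{gather}
v(y,t)\le e^{L|x-y|}v(x,t),\qquad v(x,t+\sigma)\le Cv(x,t)\quad(0\le\sigma\le1),\label{harn}\\
|u(x,t)-u(y,t')|\le C\Big(|x-y|+\Big|\int_{t'}^tv(x,\sigma)\,d\sigma\Big|\Big)^\gamma,\label{hol}\\
\frac\ell2\int\phi_xuv\le m_t(x,t)\le\frac{3\ell}2\int\phi_xuv,\qquad\int_0^T\!\!\int\phi_xuv\le C\ell^{-3}.\label{mono}
\end{gather}
Moreover, for $\zeta\in C_0^2(\R^2)$,
\begin{equation}\label{mass}
\Big|\frac d{dt}\int u\zeta-\ell\int uv\zeta\Big|\le2L\int u^2v\,(|\nabla\zeta|+|\Delta\zeta|).
\end{equation}
\end{lem}

\begin{proof}
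The bounds \eqref{harn} follow from \eqref{H} and \eqref{comp}. Fix $x$ and define the \emph{clock} at $x$ and the corresponding solution by
\begin{equation}\label{clock}
s(t):=\int_0^tv(x,\sigma)\,d\sigma,\qquad w(y,s(t)):=u(x+y,t).
\end{equation}
Then $w_s=\nabla\cdot(aw\nabla w-\chi aw^2\nabla v)+\ell aw$, where $a=v(x+y,t)/v(x,t)$ lies in $[e^{-2L},e^{2L}]$ for $y\in B_2$. Lemma \ref{holder} gives \eqref{hol}.

Next, \eqref{mass} follows from
\[
\frac d{dt}\int u\zeta=\frac12\int u^2\nabla\cdot(v\nabla\zeta)+\chi\int u^2v\nabla v\cdot\nabla\zeta+\ell\int uv\zeta .
\]
By approximation, \eqref{mass} also applies to $\zeta=\phi_x$. Since $|\nabla\phi_x|+|\Delta\phi_x|\le4\eta\phi_x$ and $m\le\int\phi_x\le2\pi\eta^{-2}$, we obtain \eqref{mono}.
\end{proof}

The next lemma says that a very small mass hardly moves, and that it doubles within a bounded amount of clock time. With the notation \eqref{clock}, put $p(r,s):=\int_{B_r}w(\cdot,s)$. All clock values below lie in $[0,s(T)]$.

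\begin{lem}\label{small}
There are $\kappa\in(0,1)$, $S\ge1$ and $\mu_1>0$ such that, with $C_1:=2/(1-2^{-\kappa})$, we have $C_1\mu_1^\kappa\le\frac14$, and the following holds for all $\mu\in(0,\mu_1]$.
\begin{enumerate}
\item[(a)] Let $\varrho\in[\frac12,1]$, and let $J=[s_1,s_2]$ have length at most $1$. If $p(\varrho,s_1)=0$ and $p(\varrho,\cdot)\le\mu$ on $J$, then $w=0$ in $B_{\varrho-C_1\mu^\kappa}\times J$.
\item[(b)] Let $r\in[1,\frac32]$ and $s_1+S\le s(T)$. If $p(r,s_1)\ge\mu$, then $p(r+2\mu^\kappa,s)\ge2\mu$ for some $s\in[s_1,s_1+S]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa=\gamma/(4\gamma+8)$, $\delta=\mu^\kappa$ and $r\in[\frac14,\frac32]$. Suppose that $p(r+2\delta,\cdot)\le2\mu$ on some interval. If $w(y,s)=h$ with $y\in B_{r+\delta}$, then \eqref{hol} gives $w(\cdot,s)\ge h/2$ on a disc of radius $ch^{1/\gamma}$ about $y$. Therefore $h\min\{\delta,ch^{1/\gamma}\}^2\le C\mu$, and so $h\le C\mu^{4\kappa}$.

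Choose $\zeta$ with $\mathbf 1_{B_r}\le\zeta\le\mathbf 1_{B_{r+\delta}}$ and $|\nabla\zeta|+|\Delta\zeta|\le C\delta^{-2}$, and let $Y(s)=\int\zeta w$. By \eqref{mass}, on that interval,
\begin{equation}\label{Y}
c_1Y-C\mu^{1+2\kappa}\le Y'\le CY+C\mu^{1+2\kappa},\qquad c_1:=\ell e^{-2L}.
\end{equation}

(a) Take $r=\varrho-2\delta$. Then $Y(s_1)=0$, so for small $\mu_1$ we obtain $p(\varrho-2\mu^\kappa,\cdot)\le C\mu^{1+2\kappa}\le\mu/2$ on $J$. Repeat this with $\mu/2,\mu/4,\dots$. The total loss of radius is $C_1\mu^\kappa$.

(b) Put $S=4/c_1$. If the claim fails, then \eqref{Y} holds on $[s_1,s_1+S]$, and $Y<2\mu$ there. For small $\mu_1$ we have $Y'\ge c_1\mu/2$ whenever $Y\ge\mu$. Since $Y(s_1)\ge\mu$, this gives $Y(s_1+S)\ge3\mu$, a contradiction.
\end{proof}

\begin{lem}\label{lower}
There are $s_*,c_0>0$ and $R_0\ge2$ with the following properties.
\begin{enumerate}
\item[(a)] If $t'\le t$, $x\in K(t)$ and $\int_{t'}^tv(x,\sigma)\,d\sigma\le s_*$, then $K(t')$ meets $B_1(x)$. In particular, $K(t)$ is compact.
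\item[(b)] If $\dist(x,K(t))\le2$, then $m(x,t)\ge c_0$ and $\int_{B_{R_0}(x)}u(\cdot,t)\ge c_0/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $K(t')\cap B_1(x)=\emptyset$. By \eqref{hol} and \eqref{harn}, $u\le Cs_*^\gamma$ in $B_1(x)\times[t',t]$. For small $s_*\le1$, Lemma \ref{small}(a) shows that $u=0$ in $B_{1/2}(x)\times[0,t]$. Hence $x\notin K(t)$. Compactness follows because $v\le\lambda$.

(b) It suffices to bound $m(x,t)$ from below for $x\in K(t)$. Indeed, $\ln m$ is $1$-Lipschitz in $x$, and the second claim follows from the first because $u\le1$ and $\phi_x$ decays exponentially. If $B_2(x)$ meets $\supp u_0$, then \eqref{data} and \eqref{mono} give $m(x,t)\ge m(x,0)\ge c$.

Assume therefore that $u_0=0$ in $B_2(x)$ and $m(x,t)\le e^{-3}\mu_*$, with $\mu_*\le\mu_1/2$ to be chosen. Let $\bar s=s(t)$. Since $m$ is nondecreasing in time, $p(2,\cdot)\le\mu_*$ on $[0,\bar s]$. We claim that
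\begin{equation}\label{back}
p(1,s)\le2^{-k}\mu_*,\qquad\text{where }k=\lfloor(\bar s-s)/S\rfloor .
\end{equation}
To see this, let $\mu=p(1,s)>0$, and apply Lemma \ref{small}(b) successively with $\mu,2\mu,\dots,2^{k-1}\mu$. Each of these numbers is at most $\mu_*$, because it bounds from below the mass in a subset of $B_2$. Hence all radii that occur are at most $1+C_1\mu_*^\kappa\le\frac32$. After $k$ steps we obtain $2^k\mu\le\mu_*$.

By \eqref{back}, $p(1,\cdot)\le\nu_j:=2^{1-j/S}\mu_*$ on $J_j:=[\bar s-j-1,\bar s-j]\cap[0,\bar s]$ for $j\ge0$. Choose $\mu_*$ so small that $C_1\sum_{j\ge0}\nu_j^\kappa\le\frac12$. Applying Lemma \ref{small}(a) to the intervals $J_j$ in chronological order, we find that $u=0$ in $B_{1/2}(x)\times[0,t]$. Thus $x\notin K(t)$.
\end{proof}

From now on $\lambda_0\le s_*$. The upper bound for $u$ exploits the fact that a dense region absorbs nutrient strongly.

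\begin{lem}\label{upper}
If $\ell_0$ is a sufficiently small absolute constant and $\lambda\le\ell^4$, then $u\le\frac12$ in $\R^2\times[0,T]$.
\end{lem}

\begin{proof}
All constants in this proof are absolute. Fix $x$ and set
\[
\phi=\phi_x,\qquad z=(u-\tfrac14)_+,\qquad\beta=\frac1{64L^2},\qquad W=(1+\beta v)\phi .
\]
Then $\phi\le W\le2\phi$ and $|\nabla W|\le C\ell\phi$. Let
\[
I_1=\int\phi vz^2|\nabla u|^2,\qquad I_2=\int\phi vz^4,\qquad I_3=\int_{\{z>0\}}\phi v\le4\int\phi uv .
\]
The function $z$ has compact support and belongs to $L^2(0,T;H^1)$. The standard chain rule \cite{AL} therefore gives
\begin{align*}
\frac d{dt}\int Wz^4={}&-\int(uv\nabla u-\chi u^2v\nabla v)\cdot(12Wz^2\nabla u+4z^3\nabla W)\\
&+4\ell\int Wuvz^3+\beta\int\phi z^4(\Delta v-uv).
\end{align*}
We integrate the term containing $\Delta v$ by parts. Using $|\nabla v|\le Lv\le L\lambda$, and $\frac14\le u\le1$ where $z>0$, we bound the right-hand side by
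\[
-3I_1+(4\beta L+C\ell)\sqrt{I_1I_2}-\Big(\frac\beta4-\frac{\beta\ell}{16}\Big)I_2+8\ell I_2^{3/4}I_3^{1/4}+C\lambda\big(\sqrt{I_1I_3}+I_3\big).
\]
If $\ell_0$ is small, the second term is at most $8\beta L\sqrt{I_1I_2}\le2I_1+\beta I_2/8$. Young's inequality then shows that the whole expression is at most $C(\ell^4+\lambda)I_3$. Since $z(\cdot,0)=0$, \eqref{mono} yields
\[
\int\phi_xz^4(\cdot,t)\le C\ell^4\cdot\ell^{-3}=C\ell .
\]
If $u(x,t)\ge\frac12$, then by \eqref{hol} the left-hand side is bounded below by an absolute positive constant. This is impossible for small $\ell_0$.
\end{proof}

It remains to recover the gradient bound in \eqref{H}. Here we use that $u$ changes only where there is a definite amount of absorption nearby.

\begin{lem}\label{shift}
If $\lambda_0$ is small, then $v(\cdot,t+h)\le2v(\cdot,t)$ for all $h\in[0,1]$ and $t\in[0,T-1]$.
\end{lem}

\begin{proof}
Let $G(x,t;y,s)$ be the fundamental solution of $\mathcal L:=\partial_t-\Delta+u$. It satisfies $G\ge e^{-(t-s)}\Gamma_{t-s}(x-y)$. Write
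\[
\mathcal Gf(x,t)=\int_0^t\!\!\int G(x,t;y,s)f(y,s)\,dy\,ds .
\]
Let $\tilde v(x,t)=v(x,t+h)$ and $q=\sup_{\R^2\times[0,T-1]}\tilde v/v$, which is finite by \eqref{harn}. Since $u(\cdot,t)$ vanishes outside $K(t)$, \eqref{hol} and \eqref{harn} give
\[
\mathcal L\tilde v=\big(u(\cdot,t)-u(\cdot,t+h)\big)\tilde v\le Cqf,\qquad f(y,s):=v^{1+\gamma}(y,s)\mathbf 1_{K(s)}(y).
\]
As $\tilde v(\cdot,0)\le\lambda$, it follows that
\begin{equation}\label{q}
\tilde v\le v+Cq\,\mathcal Gf .
\end{equation}

Put $g=uv^{1+\gamma}$. The function $\lambda^\gamma v-v^{1+\gamma}$ vanishes at $t=0$, and
\[
\mathcal L(\lambda^\gamma v-v^{1+\gamma})=\gamma g+\gamma(1+\gamma)v^{\gamma-1}|\nabla v|^2\ge\gamma g .
\]
Hence $\gamma\,\mathcal Gg\le\lambda^\gamma v$.

Now let $s\ge1$, $y\in K(s)$ and $s'\in[s-1,s-\frac12]$. By Lemma \ref{lower} we have $\dist(y,K(s'))\le1$, and hence $\int_{B_{R_0}(y)}u(\cdot,s')\ge c$. By \eqref{harn}, $v(\cdot,s')\ge cv(y,s)$ in $B_{R_0}(y)$. Consequently,
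\[
f(y,s)\le C\int_{s-1}^{s-1/2}\!\!\int G(y,s;y',s')g(y',s')\,dy'\,ds' .
\]
For $s\le1$ we simply use $f\le\lambda^\gamma v$. The reproducing property of $G$ now gives
\[
\mathcal Gf\le\lambda^\gamma v+C\,\mathcal Gg\le C\lambda^\gamma v .
\]
By \eqref{q}, $q\le1+C\lambda^\gamma q$. Thus $q\le2$ for small $\lambda_0$.
\end{proof}

\begin{lem}\label{close}
Every global weak solution of \eqref{sys} or \eqref{trunc} with data \eqref{ic} satisfies \eqref{H} for all $T>0$. In particular, \eqref{sys}, \eqref{ic} has a global weak solution.
\end{lem}

\begin{proof}
Suppose that $u\le1$ up to time $T$. By Lemma \ref{grad}(b), $|\nabla v|\le Lv$ up to time $\min\{2,T\}$. Assume that this bound holds up to an integer time $k\in[2,T)$. Lemma \ref{shift} on $[0,k]$ and Lemma \ref{grad}(a) give $|\nabla v|\le L_0v$ at time $k-1$. By Lemma \ref{grad}(b), the bound $|\nabla v|\le Lv$ then extends up to time $\min\{k+1,T\}$.

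By induction, \eqref{H} holds, and Lemma \ref{upper} improves the bound for $u$ to $u\le\frac12$. Since $u_0\le\frac18$ and $u$ is uniformly continuous on strips, $u$ never reaches the value $1$. The last assertion follows from Lemma \ref{exist}.
\end{proof}

\section{Screening estimates. Growth laws for the colony}\label{s4}

All results of Section \ref{s3} are now available for all times. We begin with the Beurling estimate. Its hypothesis allows the colony to recede with speed $1/\rho$ as we go back in time.

\begin{lem}\label{beur}
There is $C_B\ge1$ with the following property. Let $1\le h_0\le\rho$ and $t\ge\rho^2$. Assume that for all $\tau\in[h_0^2,\rho^2]$ and $r\in[h_0+\tau/\rho,\rho]$, the circle $\partial B_r(x)$ contains a point within distance $1$ of $K(t-\tau)$. Then
\[
v(x,t)\le C_B\Big(\frac{h_0}\rho\Big)^{1/2}\sup_{Q_\rho(x,t)}v .
\]
\end{lem}

\begin{proof}
Take $x=0$, use polar coordinates $(r,\vartheta)$, and denote the supremum by $V$. Choose $\zeta\in C_0^\infty(B_\rho;[0,1])$ with $\zeta=1$ in $B_{\rho/2}$ and $\rho|\nabla\zeta|+\rho^2|D^2\zeta|\le C$. For $0<\tau\le\rho^2$ put $f=\zeta v(\cdot,t-\tau)$, $\Gamma=\Gamma_\tau$ and
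\[
H(\tau)=\int f^2\Gamma,\qquad E(\tau)=\int\big(|\nabla f|^2+u(\cdot,t-\tau)f^2\big)\Gamma .
\]
The equation for $v$ and integration by parts give
\begin{equation}\label{Hp}
H'=2E+\int v^2\big(2\zeta\Delta\zeta\,\Gamma-\nabla\cdot(\Gamma\nabla\zeta^2)\big)\ge2E-CV^2\rho^{-2}.
\end{equation}
Here we used that the last integrand is supported in $\{\rho/2\le r\le\rho\}$. For $\tau\in[h_0^2,\rho^2]$ we shall prove that
\begin{equation}\label{gap}
4\tau E\ge(1-C\varepsilon(\tau))H,\qquad\varepsilon(\tau):=\tau^{-1/8}+\frac{h_0}{\sqrt\tau}+\frac{\sqrt\tau}\rho .
\end{equation}
Fix such a $\tau$, and let $h=h_0+\tau/\rho+\tau^{1/4}$.

\emph{Step 1: the radial derivative.} Put $a(r)=\frac{(r-h)_+}{2r(r+h)}$. For $r>h$ this is the logarithmic derivative of $r^{1/2}+hr^{-1/2}$, so that $a'+a^2+a/r=1/(4r^2)$ there. Expanding $\int(f_r-af)^2\Gamma\ge0$ and integrating by parts, we obtain
\begin{equation}\label{rad}
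\int f_r^2\Gamma+\int_{\{r>h\}}\frac{f^2}{4r^2}\Gamma\ge\frac1{4\tau}\int\frac{(r-h)_+}{r+h}f^2\Gamma\ge\frac H{4\tau}-\frac h{2\tau}\int\frac{f^2}r\Gamma .
\end{equation}
To estimate the last integral, apply the divergence theorem to $f^2\Gamma\,(1-r/\sqrt\tau)_+\,y/r$, and use $1-(1-r/\sqrt\tau)_+\le r/\sqrt\tau$. This gives
\begin{equation}\label{hardy}
\int\frac{f^2}r\Gamma\le2\sqrt{HE}+\frac{CH}{\sqrt\tau}\le\frac C{\sqrt\tau}(H+\tau E).
\end{equation}

\emph{Step 2: the angular derivative.} Let $\mathcal N=\{y:\dist(y,K(t-\tau))\le2\}$. By Lemma \ref{lower}(b) and Poincar\'e's inequality, for $y\in\mathcal N$,
\[
\int_{B_{R_0}(y)}f^2\le C\int_{B_{R_0}(y)}\big(|\nabla f|^2+uf^2\big).
\]
If $|y|\le\tau$, the values of $\Gamma$ on $B_{R_0}(y)$ are comparable. A covering with bounded overlap therefore shows that
\begin{equation}\label{poin}
\int_{\mathcal N\cap B_\tau}f^2\Gamma\le CE .
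\end{equation}
The first Dirichlet eigenvalue of an interval of length $2\pi$ is $\frac14$. Hence, for every point $y_r\in\partial B_r$ and every $\delta\in(0,1]$,
\[
\int_0^{2\pi}f^2\,d\vartheta\le4(1+\delta)\int_0^{2\pi}f_\vartheta^2\,d\vartheta+\frac{4\pi}\delta f(y_r)^2 .
\]
If $h\le r\le\min\{\tau,\rho\}$, then $\partial B_r\cap\mathcal N$ contains an arc of length $1$. We can thus choose $y_r$ such that $f(y_r)^2\le\int_{\partial B_r\cap\mathcal N}f^2$. Multiply by $\Gamma/(4r)$ and integrate in $r$. Since $f=0$ for $r\ge\rho$, we get
\begin{equation}\label{ang}
\int_{\{r>h\}}\frac{f^2}{4r^2}\Gamma\le(1+\delta)\int\frac{f_\vartheta^2}{r^2}\Gamma+\frac\pi{\delta h}\int_{\mathcal N\cap B_\tau}f^2\Gamma+\frac H{4\tau^2}.
\end{equation}

\emph{Step 3: conclusion.} Take $\delta=h^{-1/2}\le\tau^{-1/8}$, and note that $h/\sqrt\tau\le\varepsilon$ and $1/\tau\le\varepsilon$. Combining \eqref{rad}--\eqref{ang} gives
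\[
4\tau E\,(1+C\varepsilon)\ge(1-C\varepsilon)H,
\]
which implies \eqref{gap}. Moreover, $\int_{h_0^2}^{\rho^2}\varepsilon(\tau)\,d\tau/\tau\le C$. Integrating \eqref{Hp} with the help of \eqref{gap}, we find
\[
\frac{H(h_0^2)}{h_0}\le C\frac{H(\rho^2)}\rho+C\frac{V^2}\rho\le C\frac{V^2}\rho .
\]
Finally, \eqref{Hp} also yields $v(0,t)^2=H(0+)\le H(h_0^2)+CV^2h_0^2\rho^{-2}$.
\end{proof}

To verify the hypothesis of this lemma, we trace points of the colony back to $K(0)$. Given $t>0$ and $x\in K(t)$, repeated use of Lemma \ref{lower}(a) produces times $t=t_0>t_1>\dots>t_N=0$ and points $x=x_0,x_1,\dots,x_N$ such that
\begin{equation}\label{chain}
x_i\in K(t_i),\qquad|x_{i+1}-x_i|\le1,\qquad\int_{t_{i+1}}^{t_i}v(x_i,s)\,ds=s_*\quad\text{for }i\le N-2 .
\end{equation}
The construction terminates because $v\le\lambda$. We call this a \emph{chain from $(x,t)$}. Note that $N\ge d(x)$, and that by \eqref{harn},
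\begin{equation}\label{next}
x_{i+1}\in K(s)\quad\text{and}\quad v(x_i,s)\le e^Lv(x_{i+1},s)\qquad\text{for }s\in[t_{i+1},t_i].
\end{equation}
Screening slows the colony down, and a slow colony screens on larger scales. The following induction exploits this. Put $c_*=s_*/(2e^LC_B)$, and assume that $\lambda_0\le c_*$.

\begin{lem}\label{tip}
Let $\rho\in\{1,2,4,\dots\}$ with $\lambda\sqrt\rho\le c_*$. If $x\in K(t)$ and $d(x)\ge4\rho$, then $t\ge\rho^2$ and
\begin{equation}\label{tip1}
v(x,t)\le C_B\rho^{-1/2}\sup_{Q_\rho(x,t)}v\le C_B\lambda\rho^{-1/2}.
\end{equation}
Consequently, every chain satisfies, for $i\le N-2$,
\begin{gather}
t_i-t_{i+1}\ge2\rho\qquad\text{if }d(x_{i+1})\ge4\rho,\label{step1}\\
t_i-t_{i+1}\ge c\lambda^{-1}\min\{d(x_{i+1}),\lambda^{-2}\}^{1/2}.\label{step2}
\end{gather}
\end{lem}

\begin{proof}
For each fixed $\rho$, \eqref{tip1} implies \eqref{step1}. Indeed, by \eqref{next}, the integrand in \eqref{chain} is then at most $e^LC_B\lambda\rho^{-1/2}\le s_*/(2\rho)$.

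For $\rho=1$, \eqref{tip1} is trivial, and $t\ge s_*/\lambda\ge1$. Let $\rho\ge2$, assume \eqref{tip1} for $\rho/2$, and take a chain from $(x,t)$. For $i<\rho$ we have $d(x_{i+1})\ge3\rho$, so \eqref{step1} for $\rho/2$ gives $t_i-t_{i+1}\ge\rho$. In particular, $t\ge\rho^2$.

Given $\tau\in[1,\rho^2]$, let $i=\lceil\tau/\rho\rceil\le\rho$. Then $t_i\le t-\tau$, so the points $x_i,\dots,x_N$ belong to $K(t-\tau)$. They start within distance $1+\tau/\rho$ of $x$, move by steps of length at most $1$, and end outside $B_\rho(x)$. Lemma \ref{beur} with $h_0=1$ now gives \eqref{tip1}.

Choosing the largest admissible $\rho$, we obtain
\[
v(x,t)\le C\lambda\min\{1+d(x),\lambda^{-2}\}^{-1/2}\qquad\text{for all }x\in K(t).
\]
This proves \eqref{step2}.
\end{proof}

We next relate the nutrient supply to the consumption. For $0\le s<t$ put
\begin{equation}\label{psi}
\psi:=\int_s^tv(\cdot,\sigma)\,d\sigma,\qquad\mu:=\int_s^t(uv)(\cdot,\sigma)\,d\sigma .
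\end{equation}

\begin{lem}\label{pot}
We have $|\Delta\psi-\mu|\le\lambda$, and $\int_{B_1(y)}\mu\le C$ for all $y$. If $y_0\in K(s)$ and $\varrho\ge R_0$, then $\psi(y_0)\le C$ and
\begin{equation}\label{jensen}
\frac1{\varrho^2}\int_{B_\varrho(y_0)}\psi\le C\int_{B_\varrho(y_0)}\ln\Big(\frac{e\varrho}{\max\{1,|y-y_0|\}}\Big)\mu(y)\,dy+C\lambda\varrho^2 .
\end{equation}
Moreover, $\psi(y)\le C(1+\dist(y,K(s))^2)$ for all $y$.
\end{lem}

\begin{proof}
The first two claims follow from $\Delta\psi=\mu+v(\cdot,t)-v(\cdot,s)$ and from \eqref{mono}. By Lemma \ref{lower}(b) and \eqref{harn},
\begin{equation}\label{psimu}
\psi(y_0)\le C\int_{B_{R_0}(y_0)}\mu\le C .
\end{equation}
Green's formula shows that the mean of $\psi$ over $B_\varrho(y_0)$ is at most
\[
\psi(y_0)+\frac1{2\pi}\int_{B_\varrho(y_0)}\ln\frac\varrho{|y-y_0|}\,(\mu+\lambda)\,dy .
\]
In $B_1(y_0)$ we have $\mu\le\psi\le e^L\psi(y_0)$, so truncating the logarithm there costs at most $C\psi(y_0)$. Together with \eqref{psimu}, this proves \eqref{jensen}.

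The right-hand side of \eqref{jensen} is at most $C\varrho^2$. Given $y$, let $y_0$ be a nearest point of $K(s)$, and let $\varrho=R_0+|y-y_0|$. Since $\Delta\psi\ge-\lambda$, the value $\psi(y)$ exceeds the mean of $\psi$ over $B_\varrho(y)\subset B_{2\varrho}(y_0)$ by at most $\lambda\varrho^2$. This gives the last claim.
\end{proof}

\begin{lem}\label{loc}
There is $R_1>0$ such that for $x\in K(t)$ and $R_1\le r\le\min\{d(x),\lambda^{-2}\}$,
\[
\int_0^t\!\!\int_{B_{r/2}(x)}uv\ge cr^{3/2}\qquad\text{and}\qquad\int_{B_r(x)}u(\cdot,t)\ge cr^{3/2}.
\]
\end{lem}

\begin{proof}
Let $\delta\le\min\{\frac1{30},c_*^2\}$ be a constant to be fixed below, and let $\rho\in(\delta r/2,\delta r]$ be a power of $2$. Then $\lambda\sqrt\rho\le\sqrt\delta\le c_*$, and $\rho\ge R_0$ if $R_1$ is large. Take a chain from $(x,t)$. For $i<5\rho$ we have $d(x_{i+1})\ge4\rho$, so \eqref{step1} gives $t_\rho-t_{5\rho}\ge4\rho^2$. Define $\psi$ and $\mu$ by \eqref{psi} with $s=t_{5\rho}$.

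Let $i<\rho$ and $\sigma\in[t_{i+1},t_i]$. By \eqref{next}, \eqref{tip1} and the mean value inequality for nonnegative subsolutions of the heat equation,
\[
v(x_i,\sigma)\le C\rho^{-1/2}\sup_{Q_\rho(x_{i+1},\sigma)}v\le C\rho^{-9/2}\int_{\sigma-4\rho^2}^\sigma\int_{B_{3\rho}(x)}v .
\]
We integrate in $\sigma$ and sum over $i<\rho$. By \eqref{chain}, the left-hand sides add up to $s_*\rho$. Hence
\begin{equation}\label{supply}
c\rho^{3/2}\le\frac1{\rho^2}\int_{B_{3\rho}(x)}\psi .
\end{equation}

The points $x_{5\rho},\dots,x_N$ lie in $K(s)$. For each integer $k\in(5\rho,6\rho]$, one of them, say $y_k$, satisfies $k-1<|y_k-x|\le k$. Thus $B_{3\rho}(x)\subset B_{9\rho}(y_k)\subset B_{15\rho}(x)$. Since $|y-y_k|\ge\big|k-|y-x|\big|-1$, we have for every $y$
\[
\sum_k\mathbf 1_{B_{9\rho}(y_k)}(y)\,\ln\frac{9e\rho}{\max\{1,|y-y_k|\}}\le C\rho .
\]
Apply \eqref{jensen} with $y_0=y_k$ and $\varrho=9\rho$, and average over $k$. With \eqref{supply} this gives
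\[
c\rho^{3/2}\le C\int_{B_{15\rho}(x)}\mu+C\lambda\rho^2\le C\int_{B_{15\rho}(x)}\mu+C\sqrt\delta\,\rho^{3/2},
\]
with constants independent of $\delta$. Fixing $\delta$ small proves the first claim.

By \eqref{mono} and the exponential decay of $\phi_y$,
\[
\int_0^t\!\!\int_{B_{r/2}(x)}uv\le C\int_{B_{r/2}(x)}m(y,t)\,dy\le C\int_{B_r(x)}u(\cdot,t)+Cr^2e^{-cr}.
\]
The second claim follows after enlarging $R_1$.
\end{proof}

Beyond the scale $\lambda^{-2}$, the colony moves too fast for this argument. In that range we measure instead the depleted region that it leaves behind. Since $u(\cdot,t)$ has compact support and $\lambda-v(t)=\int_0^te^{(t-s)\Delta}(uv)(s)\,ds$, we have
\begin{equation}\label{total}
M(t)=\ell\int_0^t\!\!\int uv=\ell\int\big(\lambda-v(\cdot,t)\big).
\end{equation}

\begin{lem}\label{glob}
If $R:=R(t)\ge\lambda^{-2}$, then $M(t)\ge cR^{3/2}$.
\end{lem}

\begin{proof}
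Choose $x\in K(t)$ with $d(x)=R$, take a chain from $(x,t)$, and let $n=\lfloor R/2\rfloor$. By \eqref{step2}, $t-t_n\ge cR\lambda^{-2}$. Put $\rho=\delta\sqrt R/\lambda\le\delta R$, where $\delta\le\frac18$ is a constant so small that $\rho^2\le t-t_n$. Then $P:=\{x_n,\dots,x_N\}$ is contained in $K(t-\rho^2)$ and has diameter at least $R/2$.

Let $h_0=\rho/(4C_B^2)$, which is at least $1$ for small $\lambda_0$. If $\dist(y,P)\le h_0$, then every circle about $y$ with radius in $[h_0,\rho]$ passes within distance $1$ of $P$. Lemma \ref{beur} gives $v(y,t)\le\lambda/2$.

The set $P$ contains at least $cR/h_0$ points at mutual distances of at least $2h_0$. Therefore these $y$ fill an area of at least $cRh_0$. By \eqref{total}, $M(t)\ge c\lambda R\rho\ge cR^{3/2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Existence and the bounds in (i) follow from Lemmas \ref{close} and \ref{lower}. Consider a unit disc $B_1(x)$. If it never meets the colony, then $u$ vanishes there for all times. Otherwise $\int_0^\infty v(x,\sigma)\,d\sigma<\infty$ by Lemma \ref{pot}, and \eqref{hol} and \eqref{harn} show that $u(\cdot,t)$ converges uniformly in $B_1(x)$. This proves (i).

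The bound \eqref{local} follows from Lemma \ref{loc} and $u\le1$. If $R_1\le R(t)\le\lambda^{-2}$, then \eqref{kesten} follows from \eqref{total} and Lemma \ref{loc}, applied with $r=d(x)=R(t)$. For larger $R(t)$ it is Lemma \ref{glob}.

For (iii), let $x\in K(t)$ with $d(x)=R(t)\ge4$. Summing \eqref{step2} over the first $\lfloor R(t)/2\rfloor$ steps of a chain gives
\[
t\ge c\lambda^{-1}R(t)\min\{R(t),\lambda^{-2}\}^{1/2}.
\]
This is the first inequality in \eqref{speed}. For the second, fix $x\in K(0)$. By Lemma \ref{pot}, $\int_0^tv(\cdot,\sigma)\,d\sigma\le C$ in $B_1(x)$. Integrate Duhamel's formula for $\lambda-v$ over $B_1(x)\times(0,t)$, and use $\int_{B_1(x)}\Gamma_\tau(y-z)\,dy\le\min\{1,1/(4\tau)\}$. This yields
\[
\pi\lambda t-C\le C\ln(e+t)\int_0^t\!\!\int uv,
\]
and \eqref{total} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Constants may now also depend on $\omega$. Use polar coordinates $(\varrho,\vartheta)$ about $x_0=0$ such that $\Sigma=\{0<\varrho<D,\ |\vartheta|<\omega/2\}$, and define $\psi$ and $\mu$ by \eqref{psi}. By Lemma \ref{pot}, $\psi\le C$ on the straight sides of $\Sigma$, and $\psi\le C+CD^2\cos(\pi\vartheta/\omega)$ on its arc. Since $\Delta\psi\ge-\lambda$ and $\omega<\pi/2$, the maximum principle gives
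\[
\psi\le C+\frac{\lambda\varrho^2}4\Big(\frac{\cos2\vartheta}{\cos\omega}-1\Big)+CD^2\Big(\frac\varrho D\Big)^{\pi/\omega}\cos\frac{\pi\vartheta}\omega\qquad\text{in }\Sigma .
\]
Thus $\psi\le Cr^2\delta^2$ in $\Sigma\cap B_{2r}$, where
\[
\delta^2:=r^{-2}+\lambda+(r/D)^{\pi/\omega-2}.
\]
We must show that $|K(t)\cap\Sigma\cap B_r|\le Cr^2\delta$. For this purpose we may assume that $\delta$ is small, so that $r$ is large.

Let $\Sigma'$ be the set of points of $\Sigma\cap B_{3r/2}$ at distance at least $\delta r$ from the straight sides. Choose $\zeta\in C_0^\infty(\Sigma\cap B_{2r};[0,1])$ with $\zeta=1$ on $\Sigma'$ and $\int|\Delta\zeta|\le C/\delta$. Then
\begin{equation}\label{cons}
\int_{\Sigma'}\mu\le\int\psi\Delta\zeta+\lambda\int\zeta\le Cr^2\delta .
\end{equation}

Both $u(\cdot,s)$ and $\mu$ have bounded integrals over unit discs, and $u(\cdot,s)=0$ in $\Sigma$. By Lemma \ref{lower}(b) and \eqref{mono}, there is therefore a constant $R_2$ such that
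\[
c_0\le m(y,t)\le m(y,s)+\frac{3\ell}2\int\phi_y\mu\le\frac{c_0}2+\frac{3\ell}2\int_{B_{R_2}(y)}\mu
\]
whenever $y\in K(t)$ and $B_{R_2}(y)\subset\Sigma'$. Integrating over these $y$ and using \eqref{cons}, we see that they form a set of area at most $Cr^2\delta$. The remaining points of $K(t)\cap\Sigma\cap B_r$ lie within distance $\delta r+R_2$ of the straight sides. Since $\delta r\ge1$, their area is also at most $Cr^2\delta$.
\end{proof}

\end{document}
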